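\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\newcommand{\TT}{\mathbb T}
\newcommand{\KK}{\mathbb K}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Vdm}{\mathrm{Vdm}}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform estimates for heights]{Uniform estimates for heights of complete intersections in toric varieties}
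\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When hypersurfaces of a torus are translated by generic torsion points, the height of their intersection approaches an adelic sum of mixed integrals. We prove a form of this limit formula, in every codimension, that is uniform in the number field, the coefficients and the metrics. Outside a hypersurface of degree $N$, the error is $O(N^{-1/2}\log N)$ times the height of the data, and the exponent $1/2$ is optimal.

We then extend the formula to translations by points in, or close to, any subgroup of finite rank. The number of exceptional hypersurfaces is bounded in terms of the rank, the degrees and the precision alone.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Bernstein--Kushnirenko--Khovanskii theorem computes the degree of a generic complete intersection in a torus. On the arithmetic side, Maillot bounded its canonical height \cite{Mai}. Exact formulas for heights were found by Burgos Gil, Philippon and Sombra for the ambient toric variety \cite{BPS}, and by Gualdi for hypersurfaces \cite{Gua}. In higher codimension such a formula only holds in the limit, after the hypersurfaces are moved by torsion points.

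Let $\TT=\mathbb G_{\mathrm m}^n$, $1\le k\le n$ and $r=n-k$. Let $f=(f_1,\dots,f_k)$ be nonzero Laurent polynomials over a number field $\KK$, and let $\overline D_0,\dots,\overline D_r$ be semipositive toric metrized divisors on a complete toric variety with torus $\TT$. For $t\in\TT^k$ put $t^*f=(f_j(t_jx))_j$. If these twists meet properly on $\TT$, we write $Z_t$ for the closure of their intersection cycle and $\h(Z_t)$ for its height with respect to the $\overline D_i$. Set
\[
M(f)=\sum_v n_v\MI(\vartheta_{0,v},\dots,\vartheta_{r,v},\rho_{f_1,v}^\vee,\dots,\rho_{f_k,v}^\vee).
\]
Here $n_v$ is the weight of the place $v$, $\MI$ is the mixed integral, $\vartheta_{i,v}$ is the roof function of $\overline D_i$ on its polytope $\Delta_i$, and $\rho^\vee_{f_j,v}$ is the dual of the Ronkin function of $f_j$.

Gualdi and Sombra conjectured that $\h(Z_t)\to M(f)$ along sequences of torsion points that are strict modulo the diagonal, and their main theorem is the case $k=2$ \cite{GS}. Destic, Hultberg and Szachniewicz treated every $k$, and generic sequences of small points \cite{DHS}. Lin obtained a rate of convergence for $f_1=f_2=1+x_1+x_2$ \cite{Lin}. In these results the field, the polynomials and the metrics are fixed, and the height of $t$ tends to zero. Our aim is to remove both restrictions.

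The value of the limit in \cite{GS,DHS} needs an adjustment in degenerate cases. For $f=(x_1-1,x_1-2)$ general twists do not meet, although $M(f)=\log 2$ (Example~\ref{ex:binomials}). Call a family $g=(g_1,\dots,g_k)$ \emph{independent} if $\dim\sum_{j\in J}\NP(g_j)\ge\#J$ for every set of indices $J$, where $\NP$ is the Newton polytope. We put
\[
L(f)=\sum_{g\text{ independent}}M(g),
\]
where each $g_j$ runs over the irreducible factors of $f_j$ over $\Qb$, with multiplicity. The sum over all $g$ is $M(f)$. In particular, for $k=2$ we have $L(f)=M(f)$ unless $f_1$ and $f_2$ have binomial factors with parallel supports.

We measure the arithmetic size of the data by
\[
H=1+\sum_j\h(f_j)+\sum_i\sum_vn_v\max|\vartheta_{i,v}|,
\]
where $\h(f_j)$ is the projective Weil height of the coefficients. The sum of the Weil heights of the $nk$ coordinates of $t$ is denoted by $\h(t)$. Finally, we fix a cube $\Pi\subset\RR^n$ containing all the $\Delta_i$ and $\NP(f_j)$.

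\begin{introtheorem}\label{thm:A}
There is a constant $c$, depending only on $\Pi$, with the following property. For all integers $2\le q\le N$ there is a hypersurface $W\subset\TT^k$ of degree at most $cN$ such that, for every $t\in\TT^k(\Qb)\setminus W$, the cycle $Z_t$ is defined and
\[
|\h(Z_t)-L(f)|\le c\Big(\frac{H+\log q}{q}+q\h(t)+\frac{q\log(N+H)}{N}\Big).
\]
\end{introtheorem}

At torsion points, the choice $q\approx\sqrt N$ gives the error $O((H+\log N)/\sqrt N)$. The dependence on each of $N$, $H$ and $\h(t)$ is optimal up to logarithmic factors, in the sense of Section~\ref{sec:sharp}. We do not know whether these factors can be removed.

\begin{introcorollary}\label{cor:B}
\leavevmode
\begin{enumerate}
\item There is $c$, depending only on $\Pi$, such that the following holds for $0<\varepsilon\le1/2$. The points $t$ with $\h(t)\le\varepsilon^c$ for which $Z_t$ is undefined or $|\h(Z_t)-L(f)|>\varepsilon H$ lie in a union of translates of proper subtori whose degrees add up to at most $\varepsilon^{-c}$.
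\item For fixed data, $\h(Z_t)\to L(f)$ along generic sequences of small points, and along sequences of torsion points that are strict modulo the diagonal.
\end{enumerate}
\end{introcorollary}

The second part recovers the theorems of \cite{GS,DHS}. The first is related to them as the uniform Manin--Mumford and Bogomolov theorems are to the classical ones. The next result is the counterpart of the uniform Mordell--Lang theorem. The height of $t$ is now unbounded, and the main term is that of the twisted system.

\begin{introtheorem}\label{thm:C}
For $0<\varepsilon\le1$ there is $c$, depending only on $\Pi$ and $\varepsilon$, with the following property. For every subgroup $\Gamma\subset\TT^k(\Qb)$ of finite rank there is a union $W$ of at most $c^{1+\rk\Gamma}$ hypersurfaces of degree at most $c$ such that $Z_t$ is defined and
\[
|\h(Z_t)-L(t^*f)|\le\varepsilon\,(H+\h(t))
\]
whenever $t\notin W$ and $\h(t\gamma^{-1})\le(H+\h(t))/c$ for some $\gamma\in\Gamma$. Moreover, $W\cap\Gamma$ is covered by at most $c^{1+\rk\Gamma}$ cosets $\{t^m=a\}$ with $0<|m|\le c$.
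\end{introtheorem}

The shape of Theorem~\ref{thm:A} follows Yap's quantitative equidistribution theorem \cite{Yap}. That result concerns smooth test functions at an Archimedean place, and its constants depend on the field. Earlier quantitative results on tori are \cite{FRL,DNS}. Globally valued fields, which underlie \cite{DHS}, give another route to uniform statements; see \cite{LLY}. For points of large height, Theorem~\ref{thm:C} rests on a uniform version of the bounds for greatest common divisors due to Corvaja and Zannier \cite{CZ} and Levin \cite{Lev}.

\medskip

Since $\KK$ may contain the coordinates of $t$, Galois orbits are of no use in the proof. We use instead that a set lying on no hypersurface of small degree contains points with a nonzero Vandermonde determinant. By the product formula these points are, on average over the places, almost Fekete points in the sense of \cite{BBW}.

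We write the error as a sum of local terms $I_v$ (Section~\ref{sec:error}) and compare each of them with logarithms of polynomials of controlled degree (Section~\ref{sec:local}). We then estimate such logarithms at the chosen points (Section~\ref{sec:fekete}), by a finite form of the argument behind Yuan's arithmetic Siu inequality \cite{Yua}. The lower estimate leaves out a few points at each place. These are recovered from a global inequality for two coprime polynomials (Section~\ref{sec:adelic}). The construction behind that inequality, combined with the subspace theorem, also gives Theorem~\ref{thm:C}.

\section*{Conventions and notations}

We put $d=nk$ and identify $\TT^k$ with $\mathbb G_{\mathrm m}^d$. Implied constants, and the constants $C$, depend only on $\Pi$ unless we say otherwise. We enlarge $\Pi$ once so that it contains the standard simplex $\nabla$ and the polytopes produced in Appendix~\ref{sec:app}. We fix a smooth projective toric variety $X$ whose fan is compatible with all lattice polytopes in $\Pi$. By the projection formula, all heights can be computed on $X$. We enlarge $\KK$ whenever convenient, which changes no height.

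The weights are $n_v=[\KK_v:\mathbb Q_v]/[\KK:\mathbb Q]$. Put $e_v=1$ if $v$ is Archimedean and $e_v=0$ otherwise. Let $\ell_v(t)$ be the sum of $\log^+|\cdot|_v$ over the coordinates of $t$, so that $\h(t)=\sum_vn_v\ell_v(t)$.

For a polynomial $A$ over $\CC_v$, let $\|A\|_v$ be the largest absolute value of a coefficient. If $v$ is Archimedean we put $\m_v(A)=\int\log|A|\,d\nu$, with $\nu$ the Haar probability measure of the compact torus. Otherwise we put $\m_v(A)=\log\|A\|_v$. For a pair of polynomials, $\m_v$ is defined in the same way with the maximum of the two absolute values. If the degree and the number of variables are $O(1)$, then $\m_v(A)=\log\|A\|_v+O(e_v)$.

We describe a semipositive toric metric on the divisor with polytope $\Delta$ by its \emph{Green function}
\[
g(u)=\max_{y\in\Delta}\big(\langle y,u\rangle+\vartheta(y)\big),\qquad u=(\log|x_1|_v,\dots,\log|x_n|_v).
\]
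This is minus the logarithm of the norm of the canonical section. The functions so obtained are exactly the convex functions at bounded distance from the canonical one, which corresponds to $\vartheta=0$. That distance equals $\max|\vartheta|$ \cite[Section 4.8]{BPS}. The Green functions of $\overline D_i$ are denoted by $g_{i,v}$.

\section{Geometric preliminaries}

\subsection{Good twists}

We view $f_j$ as a section of the line bundle on $X$ attached to $\NP(f_j)$. Call $t$ \emph{good} if the sections $t_j^*f_j$ meet properly on $X$ and their common zero set meets $X\setminus\TT$ in dimension less than $r$. Then $Z_t$ is their intersection cycle on $X$, and its degrees are mixed volumes. Hence, for good $t$, we have $Z_t\ne0$ if and only if $f$ is independent. The next lemma adds a degree bound to a result of \cite[Section 1]{GS}.

\begin{lemma}\label{lem:good}
There is a nonzero $Q_0\in\KK[t]$ of degree $O(1)$ such that every $t\in\TT^k$ with $Q_0(t)\neq0$ is good.
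\end{lemma}

\begin{proof}
For $J\subset\{1,\dots,k\}$ let $\Omega_J\subset\TT^k\times X$ be the set of pairs $(t,x)$ such that $t_j^*f_j$ vanishes at $x$ for all $j\in J$. No $f_j$ vanishes identically on a torus orbit of $X$. So the fibres of $\Omega_J\to X$ have dimension at most $d-\#J$. Hence $\dim\Omega_J\le d+n-\#J$, with strict inequality for the part over $X\setminus\TT$. It follows that a general $t$ is good.

By semicontinuity of the fibre dimension, failing to be good is a closed condition on the coefficients of $t^*f$. Its equations have rational coefficients and depend only on the Newton polytopes, for which there are $O(1)$ possibilities. One of them does not vanish identically in $t$, and it gives $Q_0$.
\end{proof}

\subsection{Resultants}\label{sec:res}

Let $Y$ be an effective $e$-cycle on $X$, and take $e+1$ lattice polytopes compatible with $X$. The resultant $\Res_Y(y_0,\dots,y_e)$ is a polynomial, defined up to a scalar, in the global sections $y_i$ of the corresponding line bundles. We use the following properties \cite[Section 1]{DKS}.
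\begin{itemize}
\item It does not vanish if the $y_i$ have no common zero on $Y$.
\item Its degree in $y_i$ is the degree of $Y$ for the other $e$ bundles.
\item Specializing $y_i$ to a section that meets $Y$ properly gives a resultant of $Y\cdot\operatorname{div}(y_i)$.
\item For $e=0$ it is the product of the values of $y_0$ on $Y$.
\end{itemize}
We normalize $\Res_X$ to have coprime integer coefficients, and put
\begin{equation}\label{eq:R}
R(t,z)=\Res_X\Big(\sum_{m\in\Delta_0\cap\ZZ^n}z_{0,m}x^m,\dots,\sum_{m\in\Delta_r\cap\ZZ^n}z_{r,m}x^m,\ t^*f\Big)=\sum_wP_w(t)z^w.
\end{equation}

\begin{lemma}\label{lem:FG}
Suppose that $f$ is independent and that the $f_j$ are absolutely irreducible. Then there are nonzero linear combinations $F,G$ of the $P_w$, with integer coefficients of size $O(1)$, that are coprime as Laurent polynomials and satisfy $\supp F=\bigcup_w\supp P_w$.
\end{lemma}

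\begin{proof}
Suppose that all $P_w$ vanish on a hypersurface $W\subset\TT^k$. For $t\in W$, any $r+1$ sections have a common zero with $t^*f$. The bundles are globally generated, so the zero set of $t^*f$ in $X$ has dimension at least $r+1$. The part of $\Omega=\Omega_{\{1,\dots,k\}}$ above $W$ then has dimension at least $d+r$.

Now $\Omega\cap(\TT^k\times\TT)\simeq\TT\times\prod_j\{f_j=0\}$ is irreducible of dimension $d+r$, and the rest of $\Omega$ has smaller dimension. So this irreducible set lies above $W$. Then $Z_t=0$ for general $t$, which contradicts independence. Thus the $P_w$ have no common factor.

The condition on $\supp F$ excludes $O(1)$ proper linear subspaces of combinations. Given $F$, so does the condition that $G$ be nonzero and divisible by no irreducible factor of $F$. Integer vectors of size $O(1)$ suffice to avoid these subspaces.
\end{proof}

\section{The error as an adelic sum}\label{sec:error}

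\subsection{Local heights}

Let $\h_v(Y;y_0,\dots,y_e)$ be the local height of $Y$ with respect to sections of semipositive metrized line bundles that meet $Y$ properly \cite[Definition 1.4.11 and Theorem 1.4.17]{BPS}. It is symmetric and multilinear. It satisfies
\begin{equation}\label{eq:ind}
\h_v(Y;y_0,\dots,y_e)=\h_v(Y\cdot\operatorname{div}(y_e);y_0,\dots,y_{e-1})-\int\log\|y_e\|\,d\mu_Y,
\end{equation}
where $\mu_Y$ is the mixed Monge--Amp\`ere measure of the other metrics on $Y$.

Consider a family of sections of one of the two forms
\[
\sigma(z)=\sum_{m\in\Delta\cap\ZZ^n}a_mz_mx^m\quad(a_m\in\CC_v^\times),\qquad\qquad\sigma(z)=z^*f_j .
\]
It defines a Green function $x\mapsto\m_v(z\mapsto\sigma(z)(x))$. In the second case this gives the Ronkin metric of $f_j$. In the first we denote it by $g_{\Delta,a}$, or by $g_\Delta$ if all $a_m=1$. We have
\begin{equation}\label{eq:gDelta}
0\le g_{\Delta,a}(u)-\max_m\big(\log|a_m|_v+\langle m,u\rangle\big)\le e_v\log\#(\Delta\cap\ZZ^n).
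\end{equation}
The following is a variant of the classical expression of heights through Chow forms \cite{Phi}.

\begin{lemma}\label{lem:chow}
For the metrics defined by such families $\sigma_0,\dots,\sigma_e$,
\[
\h_v(Y;y)=\m_v\big(\Res_Y(\sigma_0(z_0),\dots,\sigma_e(z_e))\big)-\log|\Res_Y(y)|_v .
\]
\end{lemma}

\begin{proof}
Replacing $y_i$ by $y_i'$ adds $-\log|(y_i'/y_i)(Y')|_v$ to the local height, where $Y'$ is the $0$-cycle cut out by the other sections. It adds the opposite amount to $\log|\Res_Y(y)|_v$. Passing through a general tuple, we see that $\h_v(Y;y)+\log|\Res_Y(y)|_v$ is independent of $y$.

To evaluate it, take $y_i=\sigma_i(z_i)$. These sections meet $Y$ properly for general $z$, since the families have no base points. By \eqref{eq:ind}, the local height is a sum of terms $-\int\log\|\sigma_i(z_i)\|\,d\mu_i$, where $\mu_i$ depends only on $z_{i+1},\dots,z_e$.

If $v$ is Archimedean, $\log\|\sigma_i(z_i)\|$ has mean zero in $z_i$ at each point of $X$, and we conclude by Fubini's theorem. Otherwise the metrics are algebraic and $\mu_i$ has finite support. On this support $\|\sigma_i(z_i)\|=1$ whenever $z_i$ has unit coordinates and general reduction. Choosing $z_e,\dots,z_0$ successively in this way, we make the local height zero and $|\Res_Y(y)|_v$ equal to the Gauss norm.
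\end{proof}

By \cite[Theorem 5.2.5]{BPS}, $M(f)$ is the height of $X$ for the $\overline D_i$ and the Ronkin metrics of the $f_j$. So if $g_{i,v}=g_{\Delta_i}$ for all $i$ and $v$, and $t$ is good, the lemma gives
\begin{equation}\label{eq:global}
\h(Z_t)=\sum_vn_v\m_v(R(t,\cdot)),\qquad M(f)=\sum_vn_v\m_v(R).
\end{equation}

\begin{example}\label{ex:binomials}
Let $n=k=2$, $f=(x_1-1,x_1-2)$ and $\Delta_0=\nabla$. Then $R=\pm(t_{2,1}-2t_{1,1})$, and so $M(f)=\log2$. On the other hand $Z_t=0$ for good $t$, in agreement with $L(f)=0$. Thus the vanishing of $M(f)$ asserted in the proof of \cite[Lemma 6.1]{GS} does not hold.
\end{example}

Return to arbitrary metrics. For good $t\in\TT^k(\CC_v)$ we define
\[
I_v(t)=\h_v(Z_t;y_0,\dots,y_r)-\h_v(X;y_0,\dots,y_r,t^*f),
\]
with the Ronkin metrics of $f$ on the last $k$ bundles. By \eqref{eq:ind} this does not depend on the $y_i$. For $t$ rational over $\KK$ we have
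\begin{equation}\label{eq:E}
E(t):=\h(Z_t)-M(f)=\sum_vn_vI_v(t).
\end{equation}
The function $I_v$ is multilinear in the metrized divisors. Adding a bounded function $\varphi$ to $g_{i,v}$ adds
\begin{equation}\label{eq:var}
\int\varphi\,d(\mu_{Z_t}-\mu_X)
\end{equation}
to $I_v(t)$. The two positive measures here have the same mass, which is $O(1)$, and they do not depend on $\overline D_i$. Finally, if $g_{i,v}=g_{\Delta_i,a_i}$ for all $i$, then Lemma~\ref{lem:chow} gives
\begin{equation}\label{eq:Imahler}
I_v(t)=\m_v(R^a(t,\cdot))-\m_v(R^a),\qquad\text{where }R^a(t,z)=R(t,az).
\end{equation}

\subsection{Reduction steps}

The following is proved in Appendix~\ref{sec:app}.

\begin{proposition}\label{prop:red}
In proving Theorems~\ref{thm:A} and~\ref{thm:C} we may assume the following.
\begin{enumerate}
\item The family $f$ is independent. Each $f_j$ is absolutely irreducible, has nonnegative exponents, and has a coefficient equal to $1$.
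\item Each $\Delta_i$ contains $[-1,1]^n$.
\item There are numbers $b_v\ge e_v$, almost all zero, with $\sum_vn_vb_v\ll H$ and $g_{\Delta_i}\le g_{i,v}\le g_{\Delta_i}+b_v$.
\end{enumerate}
In proving Theorem~\ref{thm:A} for a given $q$ we may also assume:
\begin{enumerate}
\setcounter{enumi}{3}
\item Each $g_{i,v}$ has the form $g_{\Delta_i}*\lambda+g_\nabla*\mu$. Here $\lambda$ is a compactly supported probability measure on $\RR^n$, and $\mu$ is a finite signed measure with mass zero and finite first moment. If $v$ is Archimedean, the total variation of $\mu$ is at most $(qb_v)^C$.
\end{enumerate}
\end{proposition}

We assume (1)--(3) from now on, so that $L(f)=M(f)$. Fix $F,G$ as in Lemma~\ref{lem:FG} and put
\[
\phi_v(t)=\log\max(|F(t)|_v,|G(t)|_v)-\m_v(F,G).
\]
The coefficients of $R$, $F$ and $G$ have height $O(H)$. Hence $\sum_vn_v|\m_v(R)|$ and $\sum_vn_v|\m_v(F,G)|$ are $O(H)$. By \eqref{eq:var} and \eqref{eq:Imahler}, for good $t$ we get
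\begin{equation}\label{eq:Iphi}
I_v(t)\ge\phi_v(t)-\beta_v,\qquad\text{where }\beta_v\ge0\text{ and }\sum_vn_v\beta_v\ll H.
\end{equation}
Indeed, one can take $\beta_v=Cb_v+|\m_v(R)|+|\m_v(F,G)|$.

\section{The local error functions}\label{sec:local}

\subsection{Growth}

\begin{lemma}\label{lem:growth}
On the set of good points, $I_v$ is the uniform limit as $p\to\infty$ of functions
\[
u_p(t)=p^{-r-1}\big(\m_v(A_p(t,\cdot))-\m_v(A_p)\big),
\]
where $A_p(t,z)$ is a polynomial of degree $O(p^{r+1})$ in $t$. We have $I_v\le C(e_v+\ell_v)$. If $v$ is Archimedean, $I_v$ extends to a plurisubharmonic function on $\CC^d$ with the same bound and with $\int I_v\,d\nu=0$.
\end{lemma}

\begin{proof}
For $m\in p\Delta_i\cap\ZZ^n$ choose $a_{i,m}$ with $\log|a_{i,m}|_v$ within $1$ of $p\,\vartheta_{i,v}(m/p)$. Every point of $\Delta_i$ is a convex combination of points of $\Delta_i\cap p^{-1}\ZZ^n$ at distance $O(1/p)$ from it, and $\vartheta_{i,v}$ is continuous. By \eqref{eq:gDelta}, $p^{-1}g_{p\Delta_i,a_i}\to g_{i,v}$ uniformly. Multilinearity, \eqref{eq:var}, and \eqref{eq:Imahler} for the polytopes $p\Delta_i$ now give the first claim.

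A polynomial $A(t)$ of degree $S$ satisfies $\log|A(t)|_v\le\m_v(A)+CS(e_v+\ell_v(t))$. This follows from Mahler's bound for the coefficients, or from the ultrametric inequality. It gives the upper bound.

In the Archimedean case each $u_p$ is plurisubharmonic on $\CC^d$ and has mean zero. An inequality between plurisubharmonic functions that holds almost everywhere holds everywhere. So the convergence is uniform on all of $\CC^d$.
\end{proof}

\subsection{Regularity}

We recall two standard facts on Mahler measures.

\begin{lemma}\label{lem:mahler}
Let $A\neq0$ be a complex polynomial in $O(1)$ variables with partial degrees at most $S$, where $S\ge1$.
\begin{enumerate}
\item If $\m(A)=0$, then $\int|A|^{-1/(2S)}d\nu\ll1$.
\item Let $S=O(1)$, and let $A'$ have partial degrees at most $S$. If $\|A'-A\|\le\eta\|A\|$ with $\eta\le1/2$, then $|\m(A')-\m(A)|\ll\eta^{1/(2S)}$.
\end{enumerate}
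\end{lemma}

\begin{proof}
Let $\psi_i(z_1,\dots,z_i)$ be the mean of $\log|A|$ over the remaining variables. As a function of $z_i$, the quotient $(\psi_i-\psi_{i-1})/S$ is an average of functions $\log|z_i-a|-\log^+|a|$ and of the zero function. By convexity, the integral of $\exp(-(\psi_i-\psi_{i-1})/(2S))$ over $|z_i|=1$ is at most an absolute constant. Integrating from the last variable to the first gives (1).

For (2), integrate $\log|A'/A|\le2S\,|(A'-A)/A|^{1/(2S)}$ using (1). Then exchange $A$ and $A'$.
\end{proof}

For the rest of this section we also assume Proposition~\ref{prop:red}(4). Replacing some of the $\Delta_i$ by $\nabla$ in \eqref{eq:R} gives $2^{r+1}$ polynomials, including $R$ itself. Let $\mathcal P\subset\KK[t]$ consist of all their nonzero coefficients with respect to $z$, together with $Q_0$, $F$ and the coordinates of $t$. The product $Q=\prod_{P\in\mathcal P}P$ has degree $O(1)$.

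\begin{lemma}\label{lem:reg}
Let $t,t'\in\CC_v^d$ satisfy $Q(t)\ne0$ and $|P(t')-P(t)|_v\le\eta|P(t)|_v$ for all $P\in\mathcal P$. If $v$ is non-Archimedean and $\eta<1$, then $I_v(t')=I_v(t)$. If $v$ is Archimedean and $\eta\le1/2$, then
\[
|I_v(t')-I_v(t)|\le(qb_v)^C\eta^{1/C}.
\]
\end{lemma}

\begin{proof}
Both points are good. Write
\[
g_{i,v}-g_{\Delta_i}=\int\big(g_{\Delta_i}(\cdot-a)-g_{\Delta_i}\big)\,d\lambda(a)+\int\big(g_\nabla(\cdot-a)-g_\nabla\big)\,d\mu(a).
\]
The integrands are $O(|a|)$ in the supremum norm. Apply \eqref{eq:var} and Fubini's theorem for one index $i$ at a time. This expresses $I_v$ as an integral of the analogous functions in which the $i$-th Green function is a translate of $g_{\Delta_i}$ or of $g_\nabla$, for each $i$. The signed measure involved is independent of $t$. If $v$ is Archimedean, its total variation is at most $(qb_v)^C$.

Translating a Green function amounts to rescaling the variables $z$. So each integrand is given by \eqref{eq:Imahler}, for one of the $2^{r+1}$ polynomials. In the non-Archimedean case this applies to a dense set of translations, which is enough by continuity. Whatever the rescaling, the hypothesis gives
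\[
\|R^a(t',\cdot)-R^a(t,\cdot)\|_v\le\eta\,\|R^a(t,\cdot)\|_v.
\]
We conclude by the ultrametric inequality or by Lemma~\ref{lem:mahler}(2).
\end{proof}

\subsection{Comparison with polynomials}

At the Archimedean places, the next proof is an instance of Demailly's approximation \cite{Dem}.

\begin{proposition}\label{prop:poly}
Let $T\ge1$ be an integer.
\begin{enumerate}
\item For each $v$ there is a nonzero $s_v\in\CC_v[t]$ of degree $O(T)$ such that, whenever $Q(t)\neq0$,
\[
\log|s_v(t)|_v-\m_v(s_v)\le TI_v(t)+O\big(T\ell_v(t)+e_v\log(Tq(1+b_v))\big).
\]
\item If $v$ is Archimedean, there is a probability measure on the nonzero polynomials $s$ of degree $O(T)$ whose expectation satisfies, for all $t$,
\[
TI_v(t)\le\EE\big(\log|s(t)|-\m_v(s)\big)+O(\ell_v(t)+\log2T).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Rescale the elements of $\mathcal P$ so that $\|P\|_v=1$. Then $\m_v(Q)=O(e_v)$. We drop the index $v$ from $\ell$ and $\m$.

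Suppose first that $v$ is non-Archimedean, and put $\varrho=|Q(t)|\,e^{-\deg(Q)\ell(t)}\le1$. On the open polydisc of radius $\varrho$ about $t$ we have $|P-P(t)|<|P(t)|$ for all $P\in\mathcal P$. So $I_v$ is constant there, by Lemma~\ref{lem:reg}.

The closed polydisc of radius $e^{\ell(t)}$ about $t$ contains the unit polydisc. Hence, by Taylor expansion at $t$, the supremum of a polynomial $A$ on the small polydisc is at least $(\varrho e^{-\ell(t)})^{\deg A}\|A\|$. Apply this to the coefficients of the polynomials $A_p$ of Lemma~\ref{lem:growth} and let $p\to\infty$. We get $I_v(t)\ge C\log(\varrho e^{-\ell(t)})$, where $C$ can be taken to be an integer. So $s_v=Q^{CT}$ satisfies (1).

Now let $v$ be Archimedean and put $u=I_v$. Let $\mathcal H$ be the Hilbert space of entire functions $s$ with
\[
\|s\|_{\mathcal H}^2=\int_{\CC^d}|s|^2e^{-2Tu}(1+|z|^2)^{-d-2}<\infty .
\]
For $\|s\|_{\mathcal H}=1$ and $0<\varrho\le1$, the submean inequality gives
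\begin{equation}\label{eq:submean}
\log|s(t)|\le T\sup_{|t'-t|\le\varrho}u(t')-d\log\varrho+O(1+\ell(t)).
\end{equation}
By Lemma~\ref{lem:growth}, $\mathcal H$ therefore consists of polynomials of degree $O(T)$.

We use the Ohsawa--Takegoshi theorem in the following form \cite{Ohs}. If $u(t)>-\infty$, there is an entire function $s$ with $s(t)=e^{Tu(t)}$ for which $\int|s|^2e^{-2Tu}(1+|z-t|^2)^{-d-2}$ is bounded in terms of $d$. So evaluation at $t$ has norm at least $e^{Tu(t)-O(1+\ell(t))}$ on $\mathcal H$. Let $s$ be uniformly distributed on the unit sphere of $\mathcal H$. As $\dim\mathcal H\ll T^d$, we get
\begin{equation}\label{eq:OT}
\EE\log|s(t)|\ge Tu(t)-O(\ell(t)+\log2T).
\end{equation}

Next we bound $\m(s)$ from above. The mean of $u$ on the torus of radii $(e^{a_i})_i$ is a convex function of $a$. It vanishes at $0$ and is at most $C(1+|a|)$, so it is at most $C|a|$. Hence the mean of $u$ on the set $\{1\le|z_i|\le1+1/T\}$ is at most $C/T$. The mean of $\log|s|$ on this set is at least $\m(s)$, and that of $|s|^2e^{-2Tu}$ is $O(T^d)$. Jensen's inequality gives $\m(s)\le C\log2T$ on the unit sphere. Together with \eqref{eq:OT}, this proves (2).

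Integrating \eqref{eq:OT} against $\nu$, we find $s$ of norm $1$ with $\m(s)\ge-C\log2T$. Take
\[
\varrho=(Tqb_v)^{-C'}e^{-C'\ell(t)}|Q(t)|
\]
with $C'$ a large constant. For $P\in\mathcal P$ and $|t'-t|\le\varrho\le1$ we have $|P(t')-P(t)|\ll\varrho\,e^{C\ell(t)}$ and $|P(t)|\gg|Q(t)|e^{-C\ell(t)}$. So Lemma~\ref{lem:reg} gives $u(t')\le u(t)+1/T$. By \eqref{eq:submean}, the polynomial $s_v=sQ^d$ satisfies (1).
\end{proof}

\section{A local estimate at interpolation points}\label{sec:fekete}

Spaces of polynomials and their exterior powers are normed by means of the monomial basis. We use the Euclidean norm at Archimedean places and the maximum norm elsewhere. The first lemma is Szeg\H o's inequality for Toeplitz determinants.

\begin{lemma}\label{lem:szego}
Let $s$ be a nonzero polynomial, or pair of polynomials, over $\CC_v$, and let $\mathcal A\subset\ZZ^d$ be finite. Then
\[
\log\Big\|\bigwedge_{m\in\mathcal A}t^ms\Big\|_v\ge\#\mathcal A\cdot\m_v(s).
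\]
\end{lemma}

\begin{proof}
Assume $\m_v(s)=0$. If $v$ is non-Archimedean, the reductions of the $t^ms$ are linearly independent, and equality holds. Otherwise, diagonalize the form $\int|s|^2|p|^2d\nu$ in an orthonormal basis $(p_i)$ of the span of the $t^m$. By Jensen's inequality, the logarithm of its $i$-th eigenvalue is at least $\int|p_i|^2\log|s|^2d\nu$. Now sum over $i$, using that $\sum_i|p_i|^2=\#\mathcal A$ on the compact torus.
\end{proof}

Let $N=qS$ with integers $q\ge2$ and $S\ge1$. Let $V_N$ be the space of polynomials in $t$ with partial degrees less than $N$. Its dimension is $\kappa=N^d$. Take points $t^{(1)},\dots,t^{(\kappa)}\in\CC_v^d$ such that the determinant $\Vdm$ of the monomials of $V_N$ at these points is nonzero. Put
\[
\delta_v=\frac{2N}{\kappa}\sum_j\ell_v(t^{(j)})-\frac1\kappa\log|\Vdm|_v+2e_v\log\kappa .
\]
By Hadamard's inequality,
\begin{equation}\label{eq:had}
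\delta_v\ge\frac N\kappa\sum_j\ell_v(t^{(j)})+e_v\log\kappa .
\end{equation}
Call a subset $J\subset\{1,\dots,\kappa\}$ \emph{large} if $\#J\ge(N-S)^d$. A large set omits at most $d\kappa/q$ indices.

\begin{proposition}\label{prop:fekete}
Let $s\in\CC_v[t]$ have partial degrees at most $S$ and satisfy $\m_v(s)=0$.
\begin{enumerate}
\item For some large $J$ we have $\frac1\kappa\sum_{j\in J}\log|s(t^{(j)})|_v\ge-\delta_v$.
\item If $v$ is Archimedean, then for every large $J$ we have
\[
\frac1\kappa\sum_{j\in J}\log|s(t^{(j)})|\le\delta_v+O\Big(\frac{S\log q}q\Big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Complete the products of $s$ with the monomials of $V_{N-S}$ to a basis of $V_N$. In the Archimedean case, use an orthonormal basis of the orthogonal complement. Otherwise use monomials that complete the reductions to a basis. By Lemma~\ref{lem:szego}, the change of basis has determinant of absolute value at least $1$.

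So $|\Vdm|_v$ is at most the absolute value of the determinant of the new basis at the points $t^{(j)}$. That is at most $(\kappa!)^{e_v}$ times the largest term in its expansion. Let $J$ index the points paired with multiples of $s$ in this term. Then
\[
\log|\Vdm|_v\le\sum_{j\in J}\log|s(t^{(j)})|_v+N\sum_j\ell_v(t^{(j)})+2e_v\kappa\log\kappa,
\]
which proves (1).

(2) Let $\Lambda\colon V_N\to V_{N+S}$ be multiplication by $s$, and put $\kappa'=(N+S)^d\le\kappa^2$. Evaluation at $t^{(j)}$ has norm at most $\kappa e^{2N\ell_v(t^{(j)})}$ on both spaces. Its pullback by $\Lambda$ is $s(t^{(j)})$ times the evaluation on $V_N$. Take the exterior product of these pullbacks for $j\in J$ and of the evaluations on $V_N$ for $j\notin J$. Its norm is $|\Vdm|\prod_{j\in J}|s(t^{(j)})|$, and so
\[
\sum_{j\in J}\log|s(t^{(j)})|\le\kappa\delta_v+\log\big\|{\textstyle\bigwedge^{\#J}}\Lambda\big\|.
\]

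Let $\mathcal C$ be a coset of the $(N+S)$-torsion subgroup in the compact torus. Restriction to $\mathcal C$ is an isometry from $V_{N+S}$ to the functions on $\mathcal C$, with the normalized $L^2$-norm. Under it, $\Lambda$ becomes a restriction of the diagonal operator given by $s$. So $\|\bigwedge^{\#J}\Lambda\|$ is at most the product of the $\#J$ largest values of $|s|$ on $\mathcal C$. For any real $a$, its logarithm is thus at most $-a\,\#J+\sum_{\mathcal C}(\log|s|+a)^+$.

Average over $\mathcal C$, and use $\m_v(s)=0$ and Lemma~\ref{lem:mahler}(1). For $a\ge0$ this gives
\begin{align*}
\log\big\|{\textstyle\bigwedge^{\#J}}\Lambda\big\|&\le(\kappa'-\#J)\,a+\kappa'\int(-a-\log|s|)^+d\nu\\
&\le C\kappa\Big(\frac aq+Se^{-a/(2S)}\Big).
\end{align*}
Take $a=2S\log q$.
\end{proof}

\section{An adelic lower bound}\label{sec:adelic}

Let $T\ge1$, and let $N$ exceed a bound $S$ for the partial degrees of $F^T$ and $G^T$. With $\kappa=N^d$, put
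\[
x(t)=\big(F(t)^Tt^m,\ G(t)^Tt^m\big)_{m\in\{0,\dots,N-1\}^d}\in\Qb^{2\kappa}.
\]
Let $U$ be the span of these vectors for $t\in\TT^k(\Qb)$. Let $\h(U)$ be the height of its Pl\"ucker vector, with Euclidean norms at the Archimedean places.

\begin{lemma}\label{lem:U}
We have $\dim U=2\kappa-\kappa_0$ for an integer $\kappa_0$ with $(N-S)^d\le\kappa_0\le\kappa$, and
\[
\h(U)\ge\kappa_0\,T\sum_vn_v\m_v(F,G).
\]
The points $t$ for which $x(t)$ lies in a given proper subspace of $U$ lie on a hypersurface of degree $O(N)$.
\end{lemma}

\begin{proof}
The annihilator of $U$ consists of the pairs $(A,B)\in V_N^2$ with $AF^T+BG^T=0$. This implies the last claim. As $F$ and $G$ are coprime, these pairs are multiples of $(G^T,-F^T)$ by Laurent polynomials. Comparing the highest and lowest partial degrees, we see that the annihilator has the basis $t^m(G^T,-F^T)$, where $m$ runs over a box with sides between $N-S$ and $N$. Let $\kappa_0$ be the size of this box.

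A subspace and its annihilator have the same height \cite[Section 2.8]{BG}. So the inequality follows from Lemma~\ref{lem:szego}.
\end{proof}

\begin{proposition}\label{prop:gcd}
Suppose that $N=qS$ and $S=O(T)$. Outside a hypersurface of degree $O(N)$,
\[
\sum_vn_v\phi_v(t)\ge-C\Big(\frac Hq+q\h(t)+\frac{\log N}T\Big).
\]
\end{proposition}

\begin{proof}
The left side equals $\h(F(t):G(t))-\sum_vn_v\m_v(F,G)$. Let $\Sigma$ be the set of points $t$ with $F(t)\ne0$ and
\[
T\h(F(t):G(t))+N\h(t)+\log2\kappa<\frac{\h(U)}{\dim U}.
\]
The left side of this inequality bounds the Euclidean height of $x(t)$. By Hadamard's inequality, $\h(U)$ is at most the sum of the Euclidean heights of any basis of $U$. So the vectors $x(t)$ with $t\in\Sigma$ do not span $U$, and $\Sigma$ lies on a hypersurface of degree $O(N)$.

For the other points with $F(t)\ne0$ we apply Lemma~\ref{lem:U}. The claim follows because $\kappa_0/\dim U=1-O(1/q)$ and $\sum_vn_v\m_v(F,G)=O(H)$.
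\end{proof}

\section{Main results}

\subsection{Proof of Theorem~\ref{thm:A}}

We make the reductions of Proposition~\ref{prop:red}. Put $T=\lceil N/q\rceil$ and $S=c_0T$. Here $c_0=O(1)$ is a positive integer, chosen so that $S$ bounds the degrees of $F^T$, of $G^T$ and of the polynomials in Proposition~\ref{prop:poly}. We replace $N$ by $qS$, which changes it by a bounded factor. Put
\[
\mathcal E(t)=\frac{H+\log q}q+q\h(t)+\frac{\log(N+H)}T .
\]
Let $W_0$ be the union of $\{Q=0\}$ and the hypersurface of Proposition~\ref{prop:gcd}. We claim that any $\kappa$ algebraic points $t^{(j)}\notin W_0$ with $\Vdm\ne0$ satisfy
\begin{equation}\label{eq:claim}
\Big|\sum_jE(t^{(j)})\Big|\le c_1\sum_j\mathcal E(t^{(j)})
\end{equation}
with a constant $c_1=O(1)$.

This implies the theorem. Indeed, let $\Sigma_\pm$ be the set of $t\notin W_0$ with $\pm E(t)>c_1\mathcal E(t)$. By \eqref{eq:claim}, the evaluations at the points of $\Sigma_+$ do not span the dual of $V_N$. So a nonzero element of $V_N$ vanishes on $\Sigma_+$, and the same holds for $\Sigma_-$. We obtain $W$ by adding these two hypersurfaces to $W_0$.

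To prove the claim, enlarge $\KK$ so that it contains the coordinates of the points. The product formula gives
\begin{equation}\label{eq:sumdelta}
\frac1T\sum_vn_v\delta_v=\frac{2N}{T\kappa}\sum_j\h(t^{(j)})+\frac{2\log\kappa}T\ll\frac1\kappa\sum_j\mathcal E(t^{(j)}).
\end{equation}

\emph{Upper bound.} For every $v$ we have
\[
\frac1\kappa\sum_jI_v(t^{(j)})\le C\Big(\frac{\delta_v}T+\frac{e_v\log q}q\Big).
\]
For non-Archimedean $v$ this follows from Lemma~\ref{lem:growth} and \eqref{eq:had}. For Archimedean $v$, take the expectation of Proposition~\ref{prop:fekete}(2) over the polynomials of Proposition~\ref{prop:poly}(2), with $J$ the set of all indices, and use \eqref{eq:had}. Summing over $v$ by means of \eqref{eq:E} and \eqref{eq:sumdelta} gives one half of \eqref{eq:claim}.

\emph{Lower bound.} Apply Proposition~\ref{prop:fekete}(1) to the polynomial $s_v$ of Proposition~\ref{prop:poly}(1), suitably scaled. With \eqref{eq:had}, we get a large set $J_v$ such that
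\[
\frac1\kappa\sum_{j\in J_v}I_v(t^{(j)})\ge-C\,\frac{\delta_v+e_v\log(1+b_v)}T.
\]
On the same set we have
\[
\frac1\kappa\sum_{j\in J_v}\phi_v(t^{(j)})\le C\Big(\frac{\delta_v}T+\frac{e_v\log q}q\Big).
\]
For non-Archimedean $v$ this holds because $\phi_v\le C\ell_v$. For Archimedean $v$, apply Proposition~\ref{prop:fekete}(2) to $(F+zG)^T$ and average over $|z|=1$. By Jensen's formula, the mean of $\log|F+zG|$ is $\log\max(|F|,|G|)$.

For the indices outside $J_v$ we use \eqref{eq:Iphi}. Combining the three estimates,
\begin{multline*}
\frac1\kappa\sum_jI_v(t^{(j)})\ge\frac1\kappa\sum_j\phi_v(t^{(j)})\\
-C\Big(\frac{\delta_v+e_v\log(1+b_v)}T+\frac{\beta_v+e_v\log q}q\Big).
\end{multline*}
The set $J_v$ no longer appears, so we can sum over $v$. The first term is then bounded below by Proposition~\ref{prop:gcd}. For the others we use \eqref{eq:sumdelta}, \eqref{eq:Iphi}, and the bound $\sum_vn_ve_v\log(1+b_v)\le\log(CH)$, which follows from concavity. This proves \eqref{eq:claim}. \qed

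\subsection{Proof of Corollary~\ref{cor:B}}

For (1), apply Theorem~\ref{thm:A} with $q=\lceil C\varepsilon^{-2}\rceil$ and $N=q^2$. If $c$ is large, the points in question lie on a hypersurface of degree $O(\varepsilon^{-4})$. We conclude by the following consequence of the main theorem of Amoroso and Viada \cite{AV}. There is $c'$, depending only on $d$, such that on a hypersurface over $\Qb$ of degree at most $D$, with $D\ge2$, the points of height at most $D^{-c'}$ lie in a union of translates of proper subtori of total degree at most $D^{c'}$.

The first half of (2) follows from (1). For the second, fix $\varepsilon>0$ and consider the torsion points at which $Z_t$ is undefined or $|\h(Z_t)-L(f)|>\varepsilon$. By (1) this set is not Zariski dense. It is stable under the torsion points of the diagonal, because toric heights are invariant under translation by torsion points. So its image in $\TT^k/\TT$ is not Zariski dense either. By Laurent's theorem \cite{Lau}, this image lies in finitely many proper algebraic subgroups, which a strict sequence eventually avoids. \qed

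\subsection{Proof of Theorem~\ref{thm:C}}

We use the absolute parametric subspace theorem of Evertse and Ferretti, written logarithmically.

\begin{theorem}[{\cite[Theorem 2.1]{EF}}]\label{thm:EF}
Let $\mathcal L$ be a finite set of linear forms on $\KK^p$, with $p\ge2$, and let $0<\delta\le1$. For each $v$ take a basis $\mathcal B_v\subset\mathcal L$ and real numbers $c_{l,v}$, $l\in\mathcal B_v$. Assume that these numbers vanish for almost all $v$, that $\sum_lc_{l,v}=0$ for all $v$, and that $\sum_vn_v\max_lc_{l,v}\le1$. Put
\[
\h_\Theta(x)=\sum_vn_v\max_{l\in\mathcal B_v}\big(\log|l(x)|_v-\Theta c_{l,v}\big),
\]
extended to $\Qb^p$ by enlarging the field. Let $\h(\mathcal L)$ be the projective height of the tuple of all $p\times p$ determinants of forms in $\mathcal L$. Then the vectors $x\in\Qb^p$ that satisfy
\[
\h_\Theta(x)\le\frac1p\sum_vn_v\log|\det\mathcal B_v|_v-\delta\Theta
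\]
for some $\Theta\ge\max(\h(\mathcal L),\delta^{-1}\log p)$ lie in a union of proper subspaces. The number of these subspaces is bounded in terms of $p$, $\#\mathcal L$ and $\delta$ only.
\end{theorem}

Assume (1)--(3) of Proposition~\ref{prop:red}, and put $E'(t)=\h(Z_t)-M(t^*f)$. We will choose a large integer $N$, then a large $B\ge1$, then a small $\eta\le1/4$, all depending only on $\Pi$ and $\varepsilon$. Consider the points $t$ with $Q_0(t)F(t)\ne0$ and
\[
\h(t\gamma^{-1})\le\eta\,(H+\h(t))\qquad\text{for some }\gamma\in\Gamma.
\]
The height extends to a seminorm $\|\cdot\|$ on the real vector space $\TT^k(\Qb)\otimes\RR$, which we write additively. By the usual volume argument, any subset of the unit ball of $\Gamma\otimes\RR$ is covered by at most $(3/\eta)^{\rk\Gamma}$ balls of radius $\eta$ with centres in that subset.

\medskip
\emph{Points with $\h(t)\le BH$.} Here $\h(\gamma)\le2BH$. So $\h(t\gamma_0^{-1})\le4\eta BH$ for one of at most $(3/\eta)^{\rk\Gamma}$ elements $\gamma_0\in\Gamma$ of height at most $2BH$. Twisting translates the Ronkin functions, which are $O(1)$-Lipschitz. Hence $|M(t^*f)-M(\gamma_0^*f)|\ll\h(t\gamma_0^{-1})$.

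The system $\gamma_0^*f$ has arithmetic size $O(BH)$. Apply Theorem~\ref{thm:A} to it, with parameters $q$ and $q^2$. Outside a hypersurface of degree $O(q^2)$ we get
\[
|E'(t)|\ll\frac{BH+\log q}q+q\eta BH .
\]
Given $B$, choose $q$ large and then $\eta$ small. Then $|E'(t)|\le\varepsilon H$.

\medskip
\emph{Points with $\h(t)>BH$.} Let $\Psi(t)$ be the projective height of $(t^m)_{m\in\supp F}$. It extends to a positively homogeneous function on $\TT^k(\Qb)\otimes\RR$ that is $O(1)$-Lipschitz for $\|\cdot\|$.

Replacing each $g_{i,v}$ by $g_{\Delta_i}$ changes $E'(t)$ by $O(H)$. We can then apply \eqref{eq:global} to $t^*f$. The coefficients of $R$ have height $O(H)$, and $\supp F=\bigcup_w\supp P_w$. Therefore
\[
E'(t)=\h\big((P_w(t))_w\big)-\Psi(t)+O(H),
\]
where the first term is a projective height. Hence
\[
\h(F(t):G(t))-\Psi(t)-CH\le E'(t)\le CH .
\]
For $B$ large, it therefore remains to treat the points with
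\begin{equation}\label{eq:bad}
\h(F(t):G(t))\le\Psi(t)-\tfrac34\varepsilon\h(t).
\end{equation}

We have $\|t-\gamma\|\le2\eta\h(t)$, so $\h(\gamma)>0$. Cover the vectors $\gamma/\|\gamma\|$ as above. We find at most $(3/\eta)^{\rk\Gamma}$ elements $\gamma_0\in\Gamma$ of positive height such that, for each $t$, one of them satisfies
\begin{equation}\label{eq:cone}
\|t-\tau\gamma_0\|\le5\eta\h(t),\qquad\text{where }\tau=\h(t)/\h(\gamma_0).
\end{equation}
Fix $\gamma_0$ and assume that it is rational over $\KK$.

Take the space $U$ of Section~\ref{sec:adelic} with $T=1$, and put $p=\dim U$. Each of the $2\kappa$ coordinates $l$ gives a linear form on $U$ and carries an exponent $m(l)\in\{0,\dots,N-1\}^d$. For each $v$, choose a set $\mathcal B_v$ of coordinates that is a basis of the dual of $U$ and minimizes
\[
w_v=\sum_{l\in\mathcal B_v}\log|\gamma_0^{m(l)}|_v.
\]
We claim that
\begin{equation}\label{eq:weight}
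\sum_vn_vw_v\le-\kappa_0\Psi(\gamma_0).
\end{equation}
Indeed, twist $F$ and $G$ by $\gamma_0^e$ for a positive integer $e$. This replaces $U$ by its image under the diagonal map $(\gamma_0^{-e\,m(l)})_l$. The nonzero Pl\"ucker coordinates correspond to the bases, so this image has height $-e\sum_vn_vw_v+o(e)$ as $e\to\infty$. By Lemma~\ref{lem:U} that height is at least $e\kappa_0\Psi(\gamma_0)+o(e)$. This proves \eqref{eq:weight}.

Now set
\[
c_{l,v}=\frac{\log|\gamma_0^{m(l)}|_v-w_v/p}{2N\h(\gamma_0)},\qquad\Theta=2N\h(t).
\]
These numbers satisfy the hypotheses of Theorem~\ref{thm:EF}, because $\sum_vn_v\big|\log|\alpha|_v\big|=2\h(\alpha)$ for $\alpha\in\KK^\times$. We have
\[
\h_\Theta(x(t))\le\h(F(t):G(t))+N\|t-\tau\gamma_0\|+\frac\tau p\sum_vn_vw_v .
\]
Note that $\kappa_0/p=1-O(1/N)$ and $\Psi(t)\ll\h(t)$. By \eqref{eq:cone}, also $\tau\Psi(\gamma_0)=\Psi(t)+O(\eta\h(t))$. So \eqref{eq:bad}, \eqref{eq:cone} and \eqref{eq:weight} give
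\[
\h_\Theta(x(t))\le\Big(-\tfrac34\varepsilon+O\Big(\frac1N+N\eta\Big)\Big)\h(t)\le-\tfrac12\varepsilon\h(t),
\]
once $N$ is large and $\eta$ is small.

Identify $U$ with $\Qb^p$ by means of $p$ of its coordinates. The space $U$ is cut out by linear equations whose coefficients are, up to sign, those of $F$ and $G$. Hence every $p\times p$ determinant of coordinates has height $O_N(H)$. It follows that $\h(\mathcal L)$ and $\sum_vn_v\log|\det\mathcal B_v|_v$ are $O_N(H)$.

If $B$ is large, Theorem~\ref{thm:EF} thus applies to $x(t)$ with $\delta=\varepsilon/(8N)$. By Lemma~\ref{lem:U}, the points $t$ attached to $\gamma_0$ lie on hypersurfaces of degree $O(N)$, whose number is bounded in terms of $\Pi$ and $\varepsilon$. This proves the first assertion of the theorem.

\medskip
\emph{The points of $W\cap\Gamma$.} Such a point satisfies one of the equations $\sum_ma_mt^m=0$ that define $W$. Take a minimal vanishing subsum, with $e+1$ terms, and divide it by one of its terms. We get a solution, without vanishing subsums, of an inhomogeneous linear equation in $e$ unknowns from a group of rank at most $\rk\Gamma$. There are at most $\exp((6e)^{3e}(1+\rk\Gamma))$ such solutions \cite{ESS}. Each of them prescribes the value of some $t^{m-m'}$ with $m\neq m'$. Summing over the equations and the subsums, and enlarging $c$, completes the proof. \qed

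\subsection{Sharpness}\label{sec:sharp}

Let $n=k=2$ and $f=(x_1-1,\ bx_2-A(x_1))$, where $A$ is linear and the coefficients of $f_2$ are coprime integers. Let $\overline D_0$ define the Weil height of the coordinate $x_2$. Put $\xi=t_{2,1}/t_{1,1}$. Solving the system and using \eqref{eq:global}, for $A(\xi)\ne0$ we get
\[
\h(Z_t)=\h\Big(\frac{A(\xi)}{b\,t_{2,2}}\Big),\qquad L(f)=\int\log\max(|b|,|A|)\,d\nu .
\]
A hypersurface of degree $N$ contains at most $N$ of the cosets on which $\xi$ is constant. If that constant is a root of unity, torsion points are Zariski dense in the coset.

\begin{example}[The degree]
Let $b=1$ and $A=x_1-3$. Let $t$ be a torsion point such that $\xi$ has squarefree order $m>1$. With the M\"obius and Euler functions,
\[
|\h(Z_t)-L(f)|=\frac1{\varphi(m)}\Big|\sum_{e\mid m}\mu(m/e)\log(1-3^{-e})\Big|\ge\frac1{5m},
\]
because the term $e=1$ dominates. For large $y$ there are $\gg y^2$ roots of unity of squarefree order at most $y$. So, for this fixed system, every hypersurface of degree $N$ misses a torsion point at which the error is $\gg N^{-1/2}$. Theorem~\ref{thm:A} gives $O(N^{-1/2}\log N)$.
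\end{example}

\begin{example}[The size of the data]
Let $A=x_1-a$ and $b=a^{N+1}-1$, with an integer $a\ge3$. Then $L(f)=\log b=H-1$. If $\xi^{N+1}=1$, the number $b/(\xi-a)$ is an algebraic integer, of height at most $\log b-\log(a-1)$. So every hypersurface of degree $N$ misses a torsion point at which the error is $\gg H/N$. With $q=N$, Theorem~\ref{thm:A} gives $O(H/N)$ when $a$ is large.
\end{example}

\begin{example}[The height of the point]
We use a circle with a gap, in the spirit of \cite{AM}. For small $\varepsilon>0$ let $b=1$ and $A=a(x_1-1)$ with $a=\lceil\varepsilon^{-2}\rceil$. Then $H\ll\log(1/\varepsilon)$ and $L(f)=\log a+O(\varepsilon^2)$.

Put $\varrho=\cos(\varepsilon/2)$. The arc $\{e^{i\theta}/\varrho:\varepsilon\le|\theta|\le\pi\}$ has capacity $1$. The value at $1$ of its Green function with pole at infinity is
\[
\tfrac12\log\varrho+\operatorname{arccosh}\frac{\varrho^{1/2}+\varrho^{-1/2}}{2\varrho}=\frac\varepsilon2+O(\varepsilon^2).
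\]
By the Fekete--Szeg\H o theorem there is a sequence of distinct algebraic integers $\xi$ whose conjugates lie in shrinking neighbourhoods of the arc. These conjugates equidistribute for its equilibrium measure \cite{Rum}. Along this sequence,
\[
\h(\xi)\to-\log\varrho<\varepsilon^2,\qquad\liminf\h(A(\xi))\ge\log a+\frac\varepsilon2-O(\varepsilon^2).
\]
Let $t_{1,1},t_{1,2},t_{2,2}$ be arbitrary roots of unity. We obtain a Zariski dense set of points with $\h(t)\le\varepsilon^2$ and error $\gg\varepsilon$. For large $N$ and the best choice of $q$, Theorem~\ref{thm:A} gives $O(\varepsilon\sqrt{\log(1/\varepsilon)})$.
\end{example}

\begin{example}[The group]
Theorem~\ref{thm:C} does not extend to all algebraic points. Let $b=1$ and $A=x_1-1$. Let $\xi$ be a large integer, and let $t_{1,1}$, $t_{1,2}$ and $t_{2,2}/(\xi-1)$ be roots of unity. These points are Zariski dense. They satisfy $\h(Z_t)=0$, $L(t^*f)=\log\xi+O(1)$ and $\h(t)\le2\log\xi$.
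\end{example}

\appendix
\section{The reduction steps}\label{sec:app}

\subsection{Proof of items (1)--(3) of Proposition~\ref{prop:red}}

These steps follow \cite[Appendix A]{GS}. Apply Lemma~\ref{lem:good} to $f$ and to the $O(1)$ families $g$ of its irreducible factors. Outside a hypersurface of degree $O(1)$, the cycle $Z_t$ is the sum of the cycles of these families, and those that are not independent contribute zero. This matches the definitions of $L(f)$ and $L(t^*f)$. By Gelfond's inequality the factors have height $O(H)$. Multiplying them by scalars or monomials changes neither side. This gives (1).

Let $\overline A$ be the canonically metrized divisor of a large centred cube. Write $\overline D_i=(\overline D_i+\overline A)-\overline A$ and expand by multilinearity. This gives (2).

By \eqref{eq:var}, adding a constant to a Green function does not change the error. So (3) follows from \eqref{eq:gDelta}, with $b_v=C(e_v+\sum_i\max|\vartheta_{i,v}|)$.

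In all these steps $H$ grows by at most a bounded factor, and the error is split into $O(1)$ terms.

\subsection{A deconvolution lemma}

\begin{lemma}\label{lem:deconv}
Let $v$ be any place and $\varphi\in C_c^\infty(\RR^n)$. Then $\varphi=g_\nabla*\mu$ for a signed measure $\mu$ with mass zero and finite first moment. The total variation of $\mu$ is $\ll\sum_{|\alpha|\le3n+3}\|\partial^\alpha\varphi\|_{L^1}$.
\end{lemma}

\begin{proof}
Put $g_0(u)=\max(0,u_1,\dots,u_n)$ and $\partial_0=-(\partial_1+\dots+\partial_n)$. Then $1+\partial_0g_0$ is the indicator function of the negative orthant. So $g_0$ is a fundamental solution of $\mathcal D_0=(-1)^n\partial_0\partial_1\cdots\partial_n$. If $v$ is non-Archimedean, then $g_\nabla=g_0$ and we take $\mu=\mathcal D_0\varphi$.

Let $v$ be Archimedean, and put $\Phi(s)=((1-s)^+)^2$. By a theorem of Askey, $\Phi(|\cdot|)$ is the characteristic function of a rotation invariant law on $\RR^2=\CC$; see \cite{Gne}. This law has a bounded density, since $\Phi(|\cdot|)$ is integrable. It gives mass $O(1/y)$ to $\{|z|>y\}$, since $\Phi$ is Lipschitz.

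Let $Y_0,\dots,Y_n$ be independent with this law. Put $u_0=0$ and $Y=\sum_iY_ie^{u_i}$. The variables $\log|Y_i|$ and $\log|Y|$ are integrable. By rotation invariance,
\[
\EE\log|Y|=\mathrm{const}+(g_\nabla*\pi)(u),
\]
where $\pi$ is the law of $(\log|Y_0/Y_i|)_{1\le i\le n}$.

We compute the left side in another way. Let $X_0,\dots,X_n$ be independent, with $\mathbb P(e^{-X_i}>s)=\Phi(s)$. Let $\zeta$ be an independent standard Gaussian vector in $\RR^2$. Then
\[
\EE\,e^{-s^2|Y|^2/2}=\EE\prod_i\Phi(s|\zeta|e^{u_i})=\mathbb P\Big(\log s<-\log|\zeta|-\max_i(u_i+X_i)\Big).
\]
For $y\neq0$ we have $\log|y|=\mathrm{const}+\int_0^\infty(1_{s<1}-e^{-s^2|y|^2/2})\,ds/s$. So Fubini's theorem gives
\[
\EE\log|Y|=\mathrm{const}+\EE\max_i(u_i+X_i)=\mathrm{const}'+\EE\,g_0\big((u_i+X_i-X_0)_i\big).
\]

Each $X_i$ has the law of a sum of two independent exponential variables, of rates $1$ and $2$. Hence the operator $(1-\partial_i)(1-\partial_i/2)$ undoes the average over $X_i$. It follows that $g_\nabla*\pi$ is a fundamental solution of
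\[
\mathcal D=\mathcal D_0\prod_{i=0}^n(1-\partial_i)(1-\partial_i/2).
\]
We take $\mu=\pi*\mathcal D\varphi$.
\end{proof}

\subsection{Proof of item (4) of Proposition~\ref{prop:red}}

Assume (1)--(3). We modify the metrics in two steps. Each step changes $E(t)$ by $O((H+\h(t))/q)$ for all good $t$, which is admissible in Theorem~\ref{thm:A}.

First, for one index $i$ at a time and for all $v$, replace $g=g_{i,v}$ by
\[
g'=\max\big((1-1/q)\,g,\ g_{\Delta_i}\big).
\]
By (2) and \eqref{eq:gDelta} we have $g_{\Delta_i}(u)\ge|u|$. Therefore $g_{\Delta_i}\le g'\le g$ and $g-g'\le g/q$. Moreover $g'=g_{\Delta_i}$ for $|u|\ge qb_v$.

Let $Y$ be either $Z_t$, or $X$ with the Ronkin metrics added. By \eqref{eq:ind}, the height of $Y$ decreases by a nonnegative amount that is at most
\[
\frac1q\sum_vn_v\int g_{i,v}\,d\mu_Y=\frac{\h(Y)-\h(Y\cdot D_i)}q .
\]
For $Y=X$ both heights are $O(H)$. Indeed they vanish for the canonical metrics, and ours are at total distance $O(H)$ from those.

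For $Y=Z_t$ we have $\h(Z_t)\le C(H+\h(t))$ by \eqref{eq:E} and Lemma~\ref{lem:growth}, whose proof does not use (4). Also $\h(Z_t\cdot D_i)\ge0$. Indeed this cycle is effective, the Green functions dominate the canonical ones, and canonical heights are nonnegative. This bounds the effect of the first step.

Second, at each place with $b_v>0$, replace $g'$ by $g'*\lambda$. Here $\lambda$ is a fixed smooth, even, compactly supported probability density, rescaled to radius $b_v/q$. The new function is convex and satisfies $0\le g'*\lambda-g'\ll b_v/q$. So $E(t)$ changes by $O(H/q)$, and (3) still holds after multiplying $b_v$ by a constant.

We have $g'*\lambda=g_{\Delta_i}*\lambda+\varphi$, where $\varphi=(g'-g_{\Delta_i})*\lambda$ is smooth and compactly supported. Moreover
\[
\|\partial^\alpha\varphi\|_{L^1}\ll b_v(qb_v)^n(q/b_v)^{|\alpha|}\qquad\text{for }|\alpha|\le3n+3 .
\]
Since $b_v\ge1$ at the Archimedean places, Lemma~\ref{lem:deconv} gives (4). At the places with $b_v=0$, item (4) holds with $\lambda$ a Dirac mass and $\mu=0$. \qed

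\end{document}
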